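\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hit}{Hit}
\DeclareMathOperator{\Miss}{Miss}

\newcommand{\sA}{\mathbb A}
\newcommand{\sB}{\mathbb B}
\newcommand{\sC}{\mathbb C}
\newcommand{\sG}{\mathbb G}
\newcommand{\sH}{\mathbb H}
\newcommand{\sK}{\mathbb K}
\newcommand{\sS}{\mathbb S}
\newcommand{\sT}{\mathbb T}
\newcommand{\cC}{\mathscr C}
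\newcommand{\cM}{\mathscr M}
\newcommand{\cN}{\mathscr N}
\newcommand{\gG}{\mathscr G}
\newcommand{\Projs}{\mathscr P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\ta}{\mathbf a}
\newcommand{\tb}{\mathbf b}
\newcommand{\minor}[2]{\xrightarrow{#1}_{#2}}

\begin{document}

\title[Symmetries that survive any order]{Symmetries that survive any order:\\ promise hardness for infinite-domain CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Bodirsky--Pinsker conjecture allows only one reason for a constraint satisfaction problem in its scope to be hard: the template pp-constructs every finite structure.
Promise constraint satisfaction offers a second, seemingly more general reason, namely that the template pp-constructs approximate hypergraph colouring.
We prove that the two reasons coincide for all $\omega$-categorical templates, which confirms a conjecture of Mottet.
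More generally, if the polymorphism clone of an $\omega$-categorical structure has a finitely determined $(d,r)$-minion homomorphism, in the sense of Barto and Kozik, to the polymorphisms of a finite promise template, then the structure pp-constructs that template.
As a consequence, an $\omega$-categorical structure that does not pp-construct every finite structure satisfies the Ol\v s\'ak identities modulo each of its $\omega$-categorical expansions, for example by a linear order that is foreign to the template.
No assumption of finite boundedness, of a Ramsey property, or on orbit growth is needed.
\end{abstract}

\maketitle

\section{Introduction}

Bodirsky and Pinsker conjectured (see~\cite{BPP}) that the complexity dichotomy for finite-domain constraint satisfaction problems (CSPs), since proved by Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk}, extends to first-order reducts of finitely bounded homogeneous structures.
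In its present form~\cite{wonderland,BKOPP}, the conjecture names a single source of hardness: for such a structure $\sA$, the problem $\CSP(\sA)$ should be solvable in polynomial time unless $\sA$ \emph{pp-constructs} every finite structure.

Promise problems provide another source of hardness.
For $k\geq 2$, let $\sH_k$ be the structure on $\{1,\dots,k\}$ whose only relation consists of all non-constant triples.
Dinur, Regev, and Smyth~\cite{DRS} proved that, for every $k$, it is NP-hard to distinguish the structures that have a homomorphism to $\sH_2$ from those that have none to $\sH_k$.
We say that $\sA$ \emph{pp-constructs} a pair $(\sS,\sT)$ if some pp-power $\sC$ of $\sA$ admits homomorphisms $\sS\to\sC\to\sT$.
Thus, if $\sA$ pp-constructs $(\sH_2,\sH_k)$, then $\CSP(\sA)$ is NP-hard.

For $k=2$, this is the hardness condition of the Bodirsky--Pinsker conjecture, and the condition becomes formally weaker as $k$ grows.
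A template in the scope of the conjecture that met it for some $k$ but not for $k=2$ would therefore be a counterexample, unless $\mathrm P=\mathrm{NP}$.
Mottet isolated this potentially stronger criterion and conjectured that it brings nothing new, even for arbitrary $\omega$-categorical templates.

\begin{conjecture}[Mottet~\cite{Mottet}]\label{conj:mottet}
If an $\omega$-categorical model-complete core pp-constructs $(\sH_2,\sH_k)$ for some $k\geq 2$, then it pp-constructs every finite structure.
\end{conjecture}

The difficulty is that the colouring $\sC\to\sH_k$ need not have anything to do with the automorphisms of the template.

\begin{example}\label{ex:order}
Let $\sA=(\mathbb Q;\neq)$, and let $\sC$ be the pp-power of $\sA$ on $\mathbb Q^2$ whose relation consists of the triples $((a,b),(b,c),(c,a))$ with $a,b,c$ pairwise distinct.
The three entries of such a triple lie in one orbit of $\Aut(\sA)$, so no homomorphism from $\sC$ to any $\sH_k$ is invariant under $\Aut(\sA)$.
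Nevertheless $\sC\to\sH_2$: colour $(a,b)$ according to whether $a<b$.
This colouring uses a linear order that is not definable in $\sA$.
\end{example}

Our first main result is that Conjecture~\ref{conj:mottet} is true.

\begin{theorem}\label{thm:main-1}
Let $\sA$ be an $\omega$-categorical structure. If $\sA$ pp-constructs $(\sH_2,\sH_k)$ for some $k\geq 2$, then $\sA$ pp-constructs every finite structure.
\end{theorem}

The reason for this is not specific to hypergraph colouring.
Extending a criterion of Brandts, Wrochna, and \v Zivn\'y~\cite{BWZ}, Barto and Kozik~\cite{BartoKozik} introduced \emph{$(d,r)$-minion homomorphisms}.
Such a map assigns to each polymorphism a list of at most $d$ candidate images, and in each chain of $r$ minors only two of the lists have to be compatible.
These maps give reductions between promise CSPs, and they underlie many of the known hardness results in that area.
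Between promise templates they are strictly more powerful than pp-constructions (see Example~\ref{ex:minion}).
Our second main result says that this additional power disappears when the target of the reduction is an $\omega$-categorical CSP.
We call a map on $\Pol(\sA)$ \emph{finitely determined} if its value at a polymorphism depends only on the restriction of the polymorphism to a fixed finite set; see Section~\ref{sect:prelims} for all definitions.

\begin{theorem}\label{thm:main-2}
Let $\sA$ be an $\omega$-categorical structure, and let $(\sS,\sT)$ be a finite promise template. The following are equivalent.
\begin{enumerate}
\item $\sA$ pp-constructs $(\sS,\sT)$.
\item $\Pol(\sA)$ has a finitely determined minion homomorphism to $\Pol(\sS,\sT)$.
\item $\Pol(\sA)$ has a finitely determined $(d,r)$-minion homomorphism to $\Pol(\sS,\sT)$ for some $d,r\geq 1$.
\end{enumerate}
\end{theorem}

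\subsection{Connection to identities modulo an external order}

A $6$-ary function $o$ is an \emph{Ol\v s\'ak function}~\cite{Olsak} if it satisfies
\[
o(x,x,y,y,y,x)=o(x,y,x,y,x,y)=o(y,x,x,x,y,y)
\]
for all $x,y$.
For a $6$-ary operation $o$ on $A$ and $\ta,\tb\in A^m$, we call
\[
o(\ta,\ta,\tb,\tb,\tb,\ta),\qquad o(\ta,\tb,\ta,\tb,\ta,\tb),\qquad o(\tb,\ta,\ta,\ta,\tb,\tb)
\]
the \emph{Ol\v s\'ak tuples} of $o$ at $(\ta,\tb)$, where $o$ is applied componentwise.
Given a permutation group $\gG$ on $A$, we say that $o$ satisfies the \emph{Ol\v s\'ak identities modulo $\gG$} if, for all $m$ and all $\ta,\tb\in A^m$, these three tuples lie in one orbit of $\gG$.
The smaller $\gG$ is, the stronger the condition becomes.
Theorem~\ref{thm:main-1} yields the following description of the conjectured tractability border.

\begin{theorem}\label{thm:identities}
Let $\sA$ be an $\omega$-categorical structure. Exactly one of the following holds.
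\begin{enumerate}
\item $\sA$ pp-constructs every finite structure.
\item For every $m\geq 1$, every colouring of $A^m$ with finitely many colours, and all $\ta,\tb\in A^m$, there is a $6$-ary polymorphism of $\sA$ whose Ol\v s\'ak tuples at $(\ta,\tb)$ have the same colour.
\end{enumerate}
In the second case, for every oligomorphic group $\gG\leq\Aut(\sA)$, some polymorphism of $\sA$ satisfies the Ol\v s\'ak identities modulo $\gG$.
If $\gG$ is moreover extremely amenable, then the existence of such a polymorphism is equivalent to the second case.
\end{theorem}

In particular, in the second case we may add to $\sA$ any linear order for which $(\sA,<)$ is $\omega$-categorical, and the identities can be satisfied modulo $\Aut(\sA,<)$.
Previously, this conclusion was available under the complexity-theoretic hypothesis that $\CSP(\sA)$ is not NP-hard~\cite{Mottet}.

\subsection{Related work on hardness criteria}

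Barto and Pinsker~\cite{BartoPinsker} proved that an $\omega$-categorical model-complete core which does not pp-construct every finite structure satisfies the Siggers identity modulo its automorphism group.
The converse holds when the orbit growth is less than doubly exponential, and it fails in general~\cite{BKOPP}.
Further results of this kind are obtained in~\cite{BBKMP,BKNP}.
They allow a smaller oligomorphic group, but the orbits of that group are then added to the template as relations.
This is not permitted in Conjecture~\ref{conj:mottet}.

Height~1 identities that hold exactly would not be affected by a foreign colouring.
However, no single non-trivial system of such identities describes the border.
Moreover, there is an $\omega$-categorical structure that satisfies a non-trivial system on every finite subset of its domain and none on the whole domain~\cite{BMOOPW}.
Theorem~\ref{thm:identities} shows that one fixed system does describe the border, for all $\omega$-categorical structures, if it is read modulo finite colourings.

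For CSPs definable in the logic GMSNP, the limits of hardness proofs by promise problems were studied by Guzm\'an-Pro~\cite{GuzmanPro} using sparse incomparability.
The relevance of this question to the Bodirsky--Pinsker conjecture is also discussed in~\cite{GoldenPath}.

\subsection{Origin and novelty of the methods}

Our theme of an external order is shared with Mottet, Nagy, and Pinsker~\cite{MNP}.
In their work on hypergraph satisfiability, polymorphisms are examined through a linear order that is not part of the template.
An operation is made to behave well on this order by composing it with auxiliary operations, which act as projections on the hyperedges while dictating what the order sees.
Their auxiliary operations exist because the order is added freely to a hypergraph.

Our argument bears some resemblance to this, with an arbitrary colouring in place of the order.
Our auxiliary operations are the polymorphisms that are idempotent on a large finite set.
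Composing with one of them changes none of the values inspected so far, but it creates new values on which we can influence what the colouring sees.

The scheme of our induction comes from the proof of the combinatorial gap theorem of Barto and Kozik~\cite{BartoKozik}: one shortens the first list by discarding an entry that the other lists can be made to miss.
Their proof combines many variables of one instance.
We cannot do this, since our identities hold only on a finite set, and every composition leaves that set.
The new ingredient is the construction of \emph{fans} in Section~\ref{sect:fans}.
It uses each system of identities only once, and it needs no bound on the size of the systems and no relation between them.

\subsection{Bonus track: graphs of small chromatic number}

The CSPs of the following graphs are NP-hard by known results on promise problems~\cite{KOWZ,BBKO}.
We obtain that they are hard for the reason that the Bodirsky--Pinsker conjecture predicts.

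\begin{corollary}\label{cor:graphs}
Let $\sG$ be an $\omega$-categorical undirected graph. Suppose that one of the following holds.
\begin{enumerate}
\item $\sG$ is $3$-colourable and not bipartite.
\item For some $n\geq 3$, $\sG$ is $(2n-1)$-colourable and contains a clique on $n$ vertices.
\end{enumerate}
Then $\sG$ pp-constructs every finite structure.
\end{corollary}

\subsection{Future work}

We do not know whether Corollary~\ref{cor:graphs} extends to all non-bipartite $\omega$-categorical graphs of finite chromatic number.
The NP-hardness of approximate graph colouring has recently been announced via $d$-to-$1$ games (see the account in~\cite{BBN}).
We do not know whether it is witnessed by a $(d,r)$-minion homomorphism, so Theorem~\ref{thm:main-2} does not settle this case.
Our results concern only the hardness side of the Bodirsky--Pinsker conjecture.
It would be interesting to use Theorem~\ref{thm:identities} in algorithms that, like the one in~\cite{MNP}, rely on an external order.

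\subsection{Organisation of the article}

Section~\ref{sect:prelims} fixes the notation and states the standard facts that we use.
Section~\ref{sect:lists} contains the main argument, which applies to arbitrary function clones.
We deduce Theorem~\ref{thm:main-2} in Section~\ref{sect:cores}, Theorems~\ref{thm:main-1} and~\ref{thm:identities} in Section~\ref{sect:olsak}, and Corollary~\ref{cor:graphs} in Section~\ref{sect:graphs}.

\section{Preliminaries}\label{sect:prelims}

We put $[n]:=\{1,\dots,n\}$.
Structures are relational, with a non-empty finite or countably infinite domain, and the domain of $\sA$ is denoted by $A$.
We write $\sA\to\sB$ if there is a homomorphism from $\sA$ to $\sB$.

\subsection{Model-theoretic notions}

A permutation group on $A$ is \emph{oligomorphic} if it has finitely many orbits on $A^m$ for each $m$.
A structure is \emph{$\omega$-categorical} if its automorphism group is oligomorphic; this includes all finite structures.
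A permutation group, with the topology of pointwise convergence, is \emph{extremely amenable} if each of its continuous actions on a non-empty compact Hausdorff space has a fixed point.
Automorphism groups of ordered homogeneous Ramsey structures have this property~\cite{KPT}.

A \emph{pp-formula} is an existentially quantified conjunction of atomic formulas, among which we count equalities and the false formula.
A \emph{pp-power} of $\sA$ is a structure on some $A^m$ whose relations, read as relations on $A$, are definable in $\sA$ by pp-formulas.
A \emph{finite promise template} is a pair $(\sS,\sT)$ of finite structures in the same signature with $\sS\to\sT$.
As above, $\sA$ \emph{pp-constructs} $(\sS,\sT)$ if $\sS\to\sC\to\sT$ for some pp-power $\sC$ of $\sA$.
It pp-constructs $\sS$ if it pp-constructs $(\sS,\sS)$.

The set of all homomorphisms $\sS^n\to\sT$, for $n\geq 1$, is denoted by $\Pol(\sS,\sT)$.
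The elements of $\Pol(\sA):=\Pol(\sA,\sA)$ are the \emph{polymorphisms} of $\sA$.

\begin{theorem}[Bodirsky and Ne\v set\v ril~\cite{BodirskyNesetril}]\label{thm:invpol}
A relation is pp-definable in an $\omega$-categorical structure if and only if all polymorphisms of the structure preserve it.
\end{theorem}

A structure is a \emph{model-complete core} if each of its endomorphisms agrees on each finite set with some automorphism.

\begin{theorem}[Bodirsky~\cite{cores}]\label{thm:cores}
For every $\omega$-categorical structure $\sA$ there is an $\omega$-categorical model-complete core $\sB$ with $\sA\to\sB\to\sA$.
\end{theorem}

\subsection{Minions and clones}

For $f\colon S^n\to T$ and $\pi\colon[n]\to[m]$, the \emph{minor} $f^\pi\colon S^m\to T$ is given by
\[
f^\pi(x_1,\dots,x_m):=f(x_{\pi(1)},\dots,x_{\pi(n)}).
\]
For a set $Z$ of $n$-ary functions, we put $Z^\pi:=\{f^\pi\mid f\in Z\}$.
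A \emph{minion} $\cM$ on $(S,T)$ is a non-empty set of functions $S^n\to T$, where $n\geq 1$ varies, that is closed under minors.
Its set of $n$-ary members is denoted by $\cM^{(n)}$ and is non-empty.
If $S$ and $T$ are finite, we speak of a minion \emph{on finite sets}.
Examples are $\Pol(\sS,\sT)$ for a finite promise template, and the minion $\Projs$ of projections on a two-element set.

A \emph{clone} $\cC$ on $A$ is a set of operations on $A$ that contains the projections and is closed under composition.
For finite $D\subseteq A$, the \emph{stabiliser}
\[
\cC_D:=\{f\in\cC\mid f(a,\dots,a)=a\text{ for all }a\in D\}
\]
is again a clone.
We have $\cC_\emptyset=\cC$ and $(\cC_D)_{E}=\cC_{D\cup E}$.

An arity-preserving map $\xi\colon\cN\to\cM$ between minions is a \emph{minion homomorphism} if $\xi(f^\pi)=\xi(f)^\pi$ for all $f$ and $\pi$.
A \emph{chain} of length $r$ consists of functions $f_0,\dots,f_r$ and maps $\pi_1,\dots,\pi_r$ with $f_j=f_{j-1}^{\pi_j}$ for $j\in[r]$.
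For $i<j$, we write $\pi_{i,j}:=\pi_j\circ\dots\circ\pi_{i+1}$.

\begin{definition}[\cite{BartoKozik}]
A \emph{$(d,r)$-minion homomorphism} from $\cN$ to $\cM$ assigns to each $f\in\cN^{(n)}$ a set $\xi(f)\subseteq\cM^{(n)}$ of size at most $d$, such that for every chain of length $r$ in $\cN$ there are $i<j$ with $\xi(f_i)^{\pi_{i,j}}\cap\xi(f_j)\neq\emptyset$.
\end{definition}

Let $F\subseteq A$ be finite.
For $n$-ary operations $f,g$ on $A$, we write $f=_Fg$ if they agree on $F^n$, and we write $f[F]$ for the finite set $f(F^n)$.
We abbreviate $f^\pi=_Fg$ by $f\minor{\pi}{F}g$.
Since $f=_Fg$ implies $f^\pi=_Fg^\pi$, such arrows can be composed.
An \emph{$F$-chain} is defined like a chain, with the weaker requirement $f_{j-1}\minor{\pi_j}{F}f_j$.

A map $\xi$ defined on a clone is \emph{$F$-determined} if $f=_Fg$ implies $\xi(f)=\xi(g)$.
It is \emph{finitely determined} if it is $F$-determined for some finite $F$.
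For minion homomorphisms into a minion on finite sets $(S,T)$, this is the usual uniform continuity, because a function on $S$ is determined by its $|S|$-ary minors.
The next lemma is standard (cf.~\cite{wonderland,BBKO}), and we include its short proof.

\begin{lemma}\label{lem:pp}
An $\omega$-categorical structure $\sA$ pp-constructs a finite promise template $(\sS,\sT)$ if and only if $\Pol(\sA)$ has a finitely determined minion homomorphism to $\Pol(\sS,\sT)$.
\end{lemma}

\begin{proof}
Let $\sC$ be a pp-power of $\sA$ with homomorphisms $\alpha\colon\sS\to\sC$ and $\beta\colon\sC\to\sT$.
Each $f\in\Pol(\sA)$ acts componentwise as a polymorphism of $\sC$.
Sending $f$ to the function $(s_1,\dots,s_n)\mapsto\beta(f(\alpha(s_1),\dots,\alpha(s_n)))$ is a minion homomorphism.
It is determined by the set of all entries of the tuples in $\alpha(S)$.

Conversely, let $\xi$ be an $F$-determined minion homomorphism, where $F\neq\emptyset$, and assume $S=[n]$.
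The domain of $\sC$ is the set of all maps $F^n\to A$, which is a finite power of $A$.
Let $R$ be a $k$-ary relation symbol.
If $R^\sS$ is empty, let $R^\sC$ be empty.
Otherwise, list $R^\sS$ as $t_1,\dots,t_q$, let $\pi_j\colon[q]\to[n]$ send $i$ to the $j$-th entry of $t_i$, and put
\[
R^\sC:=\{(f^{\pi_1}|_{F^n},\dots,f^{\pi_k}|_{F^n})\mid f\in\Pol(\sA)^{(q)}\}.
\]
This relation is preserved by $\Pol(\sA)$, so $\sC$ is a pp-power of $\sA$ by Theorem~\ref{thm:invpol}.
Sending $s\in[n]$ to the $s$-th projection is a homomorphism $\sS\to\sC$.
For $g\in\Pol(\sA)^{(n)}$, send $g|_{F^n}$ to $\xi(g)(1,\dots,n)$, and send the remaining elements of $C$ to $T$ arbitrarily.
This maps the tuple of $R^\sC$ given by $f$ to $\xi(f)(t_1,\dots,t_q)\in R^\sT$. Hence $\sC\to\sT$.
\end{proof}

\subsection{Star composition}

The following composition is a classical tool in the theory of Taylor operations~\cite{Taylor}.
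For an $m$-ary operation $g$ and an $n$-ary operation $f$, let
\[
(g\star f)\big((x_{i,j})_{(i,j)\in[m]\times[n]}\big):=g\big(f(x_{1,1},\dots,x_{1,n}),\dots,f(x_{m,1},\dots,x_{m,n})\big).
\]
We identify $[m]\times[n]$ with $[mn]$ lexicographically.
Then $\star$ is associative, and the unary identity operation $\id$ is neutral for it.
Every clone, and in particular every stabiliser, is closed under $\star$.

\begin{lemma}\label{lem:star}
Let $\cC$ be a clone on $A$, and let $D,F\subseteq A$ be finite.
\begin{enumerate}
\item If $f\minor{\pi}{F}f'$ and $g\minor{\sigma}{D}g'$, and $f'[F]\subseteq D$, then $g\star f\minor{\sigma\times\pi}{F}g'\star f'$.
In particular, $f\minor{\pi}{F}f'$ implies $t\star f\minor{\id\times\pi}{F}t\star f'$ for every $t$.
\item If $u\in\cC_D$ and $f[F]\subseteq D$, then $u\star f\minor{\rho}{F}f$, where $\rho(i,j):=j$.
\end{enumerate}
\end{lemma}

\begin{proof}
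For (1), note that $(g\star f)^{\sigma\times\pi}=g^\sigma\star f^\pi$.
On arguments from $F$, the inner values are values of $f'$.
They lie in $D$, where $g^\sigma$ agrees with $g'$.
For (2), we have $(u\star f)^\rho(\mathbf x)=u(f(\mathbf x),\dots,f(\mathbf x))$, which equals $f(\mathbf x)$ for every tuple $\mathbf x$ over $F$.
\end{proof}

The coordinates of $f_1\star\dots\star f_q$ form a product set with one component for each factor.
If a member $\varphi$ of some minion has the arity of $f_1\star\dots\star f_q$, then its \emph{marginal at $f_i$} is its minor under the projection onto the $i$-th component.
Marginals commute with product maps: if $\varphi$ has marginals $a$ and $b$, then $\varphi^{\sigma\times\pi}$ has marginals $a^\sigma$ and $b^\pi$.

\section{Minion Homomorphisms From Lists}\label{sect:lists}

Throughout this section, $\cM$ is a fixed minion on finite sets.
Our aim is the following statement, in which the clone is arbitrary.

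\begin{theorem}\label{thm:clones}
Let $\cC$ be a clone on a set $A$ that has a finitely determined $(d,r)$-minion homomorphism to $\cM$.
Then there is a finite $D\subseteq A$ such that $\cC_D$ has a $D$-determined minion homomorphism to $\cM$.
\end{theorem}

For the induction, we allow different lists at different positions of a chain.

\begin{definition}\label{def:system}
An \emph{$F$-determined list system of type $(d_0,\dots,d_r)$} on a clone $\cC$ is a sequence $\xi_0,\dots,\xi_r$ of $F$-determined maps with the following properties:
\begin{itemize}
\item for all $f\in\cC^{(n)}$, the \emph{list} $\xi_j(f)$ is a possibly empty subset of $\cM^{(n)}$ of size at most $d_j$;
\item for every $F$-chain of length $r$ in $\cC$, there are $i<j$ with $\xi_i(f_i)^{\pi_{i,j}}\cap\xi_j(f_j)\neq\emptyset$.
\end{itemize}
\end{definition}

In an $F$-chain we have $f_j=_Ff_0^{\pi_{0,j}}$ for all $j\geq 1$.
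Hence an $F$-determined $(d,r)$-minion homomorphism, repeated $r+1$ times, is a list system of type $(d,\dots,d)$.

\begin{center}
\fbox{\parbox{0.92\textwidth}{In Sections~\ref{sect:dense}--\ref{sect:shorten}, we fix a clone $\cC$ on $A$ and an $F$-determined list system $\xi_0,\dots,\xi_r$ of type $(d_0,\dots,d_r)$ on $\cC$, where $r\geq 1$ and $d_0\geq 1$. We assume:
\begin{center}
$(\ast)$\quad for no finite $D\subseteq A$ does $\cC_D$ have a $D$-determined minion homomorphism to $\cM$.
\end{center}}}
\end{center}
\smallskip

We may also assume that no list $\xi_0(f)$ is empty, by placing a fixed element of $\cM^{(n)}$ in every empty list of arity $n$.
The letters $D$ and $E$ always denote finite subsets of $A$.

We will show that $d_0$ can be decreased by passing to a stabiliser.
The plan is as follows.
By $(\ast)$, every stabiliser contains a finite obstruction to a minion homomorphism.
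Each such obstruction lets us split a set that the lists $\xi_0$ can be made to hit into two such sets with disjoint images.
After enough splittings, there are more sets than the lists $\xi_1,\dots,\xi_r$ have entries, so one of the sets can be missed by all of them.
An entry of $\xi_0$ in that set never witnesses the chain condition, and we discard it.

\subsection{Dense sets of operations}\label{sect:dense}

We first make precise what it means that a list can be made to hit or to miss a set.

\begin{definition}
A set $\cX\subseteq\cC$ is
\begin{itemize}
\item \emph{$D$-dense} if for every $w\in\cC_D$ and every $E\supseteq D$ there is $u\in\cC_E$ with $u\star w\in\cX$;
\item \emph{$D$-null} if $\cX\cap\cC_D=\emptyset$.
\end{itemize}
For $t\in\cC$, we put $\cX/t:=\{w\in\cC\mid w\star t\in\cX\}$.
\end{definition}

A $D$-dense set is not $D$-null.
By associativity, $(\cX/t)/t'=\cX/(t'\star t)$.
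The second item below is the familiar argument from forcing that finitely many statements can be decided at once.

\begin{lemma}\label{lem:decide}
The following hold.
\begin{enumerate}
\item Let $t\in\cC_D$ and $D'\supseteq D$. If $\cX$ is $D$-dense, then $\cX/t$ is $D'$-dense. If $\cX$ is $D$-null, then $\cX/t$ is $D'$-null.
\item For all $\cX_1,\dots,\cX_N\subseteq\cC$ and every $D$, there are $t\in\cC_D$ and $D'\supseteq D$ such that each $\cX_i/t$ is $D'$-dense or $D'$-null.
\end{enumerate}
\end{lemma}

\begin{proof}
If $w\in\cC_{D'}$, then $w\star t\in\cC_D$.
Both claims in (1) follow by applying the definitions to $w\star t$.

We prove (2) by induction on $N$, starting with $t=\id$ and $D'=D$ for $N=0$.
Suppose that $t$ and $D'$ work for $\cX_1,\dots,\cX_{N-1}$, and that $\cX_N/t$ is not $D'$-dense.
Then there are $w\in\cC_{D'}$ and $E\supseteq D'$ such that $u\star w\notin\cX_N/t$ for all $u\in\cC_E$.
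In other words, $\cX_N/(w\star t)$ is $E$-null.
By (1), $w\star t$ and $E$ work for all $N$ sets.
\end{proof}

Taking $t=\id$ in (1), we see that a $D$-dense set stays dense when $D$ is enlarged.

Let $h\in\cC^{(n)}$, let $Z\subseteq\cM^{(n)}$, and let $0\leq j\leq r$. We define
\begin{align*}
\Hit_j(h,Z)&:=\{w\in\cC\mid\text{some }\varphi\in\xi_j(w\star h)\text{ has its marginal at $h$ in }Z\},\\
\Miss_j(h,Z)&:=\cC\setminus\Hit_j(h,Z).
\end{align*}
For $t\in\cC$, let $t\star Z$ be the set of all $\varphi\in\cM$ of the arity of $t\star h$ whose marginal at $h$ lies in $Z$.
Directly from the definitions,
\begin{equation}\label{eq:shift}
\Hit_j(t\star h,\,t\star Z)=\Hit_j(h,Z)/t,\qquad \Miss_j(t\star h,\,t\star Z)=\Miss_j(h,Z)/t.
\end{equation}
Since marginals commute with product maps, we also have
\begin{equation}\label{eq:image}
(t\star Z)^{\id\times\pi}\subseteq t\star (Z^\pi).
\end{equation}

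\subsection{Fans}\label{sect:fans}

\begin{definition}
A \emph{$D$-fan} of size $m$ over an operation $h\in\cC$ is a family of triples $(h_i,\pi_i,Z_i)$, $i\in[m]$, where $h_i\in\cC$ and $Z_i$ is a set of members of $\cM$ of the arity of $h_i$, such that
\begin{enumerate}
\item[(F1)] $h_i\minor{\pi_i}{F}h$ for all $i$,
\item[(F2)] the sets $Z_1^{\pi_1},\dots,Z_m^{\pi_m}$ are pairwise disjoint,
\item[(F3)] $\Hit_0(h_i,Z_i)$ is $D$-dense for all $i$.
\end{enumerate}
\end{definition}

The next lemma is the only place where $(\ast)$ is used.

\begin{lemma}\label{lem:fan}
For every $m\geq 1$, there are $D$ and $h\in\cC$ such that there is a $D$-fan of size $m$ over $h$.
\end{lemma}

\begin{proof}
Since no list $\xi_0(f)$ is empty, $\Hit_0(\id,\cM^{(1)})=\cC$.
Hence $(\id,\id,\cM^{(1)})$ is a $D$-fan of size $1$ over $\id$, for any $D$.

Now let $(h_i,\pi_i,Z_i)_{i\in[m]}$ be a $D$-fan over $h$.
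Enlarge $D$ so that $h[F]\subseteq D$.
We claim that there is a finite set $\cO\subseteq\cC_D$ with the following property: however we choose, for each $g\in\cO$, an element $a_g\in\cM$ of the arity of $g$, there are $g,g'\in\cO$ and $\sigma$ such that
\begin{equation}\label{eq:violated}
g\minor{\sigma}{D}g'\qquad\text{and}\qquad a_g^\sigma\neq a_{g'}.
\end{equation}
Suppose not.
As each $\cM^{(n)}$ is finite, compactness then gives a choice $g\mapsto a_g$ on all of $\cC_D$ for which~\eqref{eq:violated} never occurs.
This choice is a minion homomorphism, and the case $\sigma=\id$ shows that it is $D$-determined.
This contradicts $(\ast)$ and proves the claim.

For $g\in\cO$ and $a\in\cM$ of the arity of $g$, let $Z(g,a)$ consist of those $\varphi\in g\star Z_1$ whose marginal at $g$ equals $a$.
Put
\[
\cX(g,a):=\Hit_0(g\star h_1,\,Z(g,a)).
\]
These are finitely many sets.
By Lemma~\ref{lem:decide}(2), there are $t\in\cC_D$ and $D'\supseteq D$ such that each $\cX(g,a)/t$ is $D'$-dense or $D'$-null.
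For fixed $g$, equation~\eqref{eq:shift} gives
\[
\bigcup_a\,\cX(g,a)/t=\Hit_0(h_1,Z_1)/(t\star g).
\]
This set is $D'$-dense by (F3) and Lemma~\ref{lem:decide}(1), so it is not $D'$-null.
We can therefore choose $a_g$ such that $\cX(g,a_g)/t$ is $D'$-dense.
For this choice, fix $g,g'$ and $\sigma$ as in~\eqref{eq:violated}.

Consider the following $m+1$ triples:
\begin{gather*}
\big(g\star h_1,\ \sigma\times\pi_1,\ Z(g,a_g)\big),\qquad
\big(g'\star h_1,\ \id\times\pi_1,\ Z(g',a_{g'})\big),\\
\big(g'\star h_i,\ \id\times\pi_i,\ g'\star Z_i\big)\quad\text{for }2\leq i\leq m.
\end{gather*}
They satisfy (F1) over $g'\star h$ by Lemma~\ref{lem:star}(1), because $h[F]\subseteq D$.
They also satisfy (F2).
Indeed, the members of the first two images have marginals $a_g^\sigma$ and $a_{g'}$ at $g'$, respectively, and these differ.
Any other two images are separated by the marginal at $h$, which lies in $Z_1^{\pi_1}$ for the first two triples and in $Z_i^{\pi_i}$ for the remaining ones.

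Finally, replace each of these triples $(f,\pi,Z)$ by $(t\star f,\ \id\times\pi,\ t\star Z)$.
The new triples satisfy (F1) over $t\star g'\star h$ by Lemma~\ref{lem:star}(1), and they satisfy (F2) by~\eqref{eq:image}.
By~\eqref{eq:shift}, the sets appearing in (F3) are
\[
\cX(g,a_g)/t,\qquad\cX(g',a_{g'})/t,\qquad\Hit_0(h_i,Z_i)/(t\star g')\quad\text{for }2\leq i\leq m.
\]
The first two are $D'$-dense by the choice of $a_g$ and $a_{g'}$, and the others by Lemma~\ref{lem:decide}(1).
We have obtained a $D'$-fan of size $m+1$.
\end{proof}

A large fan separates the first list from all the others.

\begin{lemma}\label{lem:separate}
There are a finite set $D$, operations $h^+,h^-\in\cC$, a map $\pi$, and sets $Z,Y\subseteq\cM$ of the arities of $h^+$ and $h^-$, respectively, such that
\begin{itemize}
\item $h^+\minor{\pi}{F}h^-$ and $Z^\pi\subseteq Y$,
\item $\Hit_0(h^+,Z)$ is $D$-dense,
\item $\Miss_j(h^-,Y)$ is $D$-dense for every $j\in[r]$.
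\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:fan}, there is a $D_0$-fan $(h_i,\pi_i,Z_i)_{i\in[m]}$ over some $h$, with $m>d_1+\dots+d_r$.
Put $Y_i:=Z_i^{\pi_i}$.
By Lemma~\ref{lem:decide}(2), there are $t\in\cC_{D_0}$ and $D\supseteq D_0$ such that $\Miss_j(h,Y_i)/t$ is $D$-dense or $D$-null for all $i\in[m]$ and $j\in[r]$.

The set $\xi_1(t\star h)\cup\dots\cup\xi_r(t\star h)$ has fewer than $m$ elements, and the sets $Y_i$ are pairwise disjoint.
So there is an $i$ such that none of these elements has its marginal at $h$ in $Y_i$.
This means that $\id\in\Miss_j(h,Y_i)/t$ for all $j\in[r]$.
These sets are thus not $D$-null, and hence they are $D$-dense.

Put $h^+:=t\star h_i$, $h^-:=t\star h$, $\pi:=\id\times\pi_i$, $Z:=t\star Z_i$, and $Y:=t\star Y_i$.
The first item holds by Lemma~\ref{lem:star}(1) and~\eqref{eq:image}.
The second follows from (F3), \eqref{eq:shift}, and Lemma~\ref{lem:decide}(1), and the third from~\eqref{eq:shift} and the previous paragraph.
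\end{proof}

\subsection{Shortening the first list}\label{sect:shorten}

Density allows us to adjust the list of one operation at a time.
To adjust many lists, we stack auxiliary operations on top of each other.
Each is idempotent on all the relevant values produced before it, so that it can be removed again by taking a minor.

\begin{lemma}\label{lem:shorten}
For some finite $D$, the clone $\cC_D$ has a $D$-determined list system of type $(d_0-1,d_1,\dots,d_r)$.
\end{lemma}

\begin{proof}
Take $D,h^+,h^-,\pi,Z,Y$ from Lemma~\ref{lem:separate}, and enlarge $D$ so that $h^-[F]\subseteq D$.
Put
\[
h_0:=h^+,\quad\cX_0:=\Hit_0(h^+,Z),\qquad h_j:=h^-,\quad\cX_j:=\Miss_j(h^-,Y)\quad\text{for }j\in[r].
\]

A system of the required type chooses one of finitely many lists for each index $j$ and each $=_D$-class of $\cC_D$.
Each $D$-chain imposes a condition on finitely many of these choices, and it remains a $D$-chain if we replace its members by others from the same classes.
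By compactness, it is enough to consider a finite set $\cW\subseteq\cC_D$ of operations from distinct classes, and to define lists on $\cW$ that satisfy the condition for all $D$-chains within $\cW$.

\emph{The stack.}
Enumerate the pairs $(j,w)\in\{0,\dots,r\}\times\cW$ so that pairs with larger $j$ come first.
We define $t_0,t_1,\ldots\in\cC_D$, starting with $t_0:=\id$.
Suppose that $t_{k-1}$ is defined and that the $k$-th pair is $(j,w)$.
Let
\[
E_k:=D\cup\bigcup_{v\in\cW}(t_{k-1}\star v\star h^-)[F].
\]
Since $t_{k-1}\star w\in\cC_D$ and $\cX_j$ is $D$-dense, there is $u_k\in\cC_{E_k}$ with $u_k\star t_{k-1}\star w\in\cX_j$.
Put
\[
t_k:=u_k\star t_{k-1}\qquad\text{and}\qquad f_{j,w}:=t_k\star w\star h_j.
\]
The construction has the following properties, the last one by the choice of the sets $E_k$ and repeated use of Lemma~\ref{lem:star}(2).
\begin{enumerate}
\item[(a)] For $w\in\cW$, some member of $\xi_0(f_{0,w})$ has its marginal at $h^+$ in $Z$.
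\item[(b)] For $w\in\cW$ and $j\in[r]$, no member of $\xi_j(f_{j,w})$ has its marginal at $h^-$ in $Y$.
\item[(c)] For $v\in\cW$ and $k<l$, we have $t_l\star v\star h^-\minor{\rho}{F}t_k\star v\star h^-$, where $\rho$ deletes the components of $u_l,\dots,u_{k+1}$.
\end{enumerate}

\emph{The new lists.}
For $j\in[r]$, let $\xi'_j(w)$ be the set of marginals at $w$ of the members of $\xi_j(f_{j,w})$.
Let $\xi'_0(w)$ be the set of marginals at $w$ of those members of $\xi_0(f_{0,w})$ whose marginal at $h^+$ is not in $Z$.
Then $|\xi'_j(w)|\leq d_j$ for $j\in[r]$, and $|\xi'_0(w)|\leq d_0-1$ by (a).

\emph{The chain condition.}
Let $w_0\minor{\sigma_1}{D}w_1\minor{\sigma_2}{D}\cdots\minor{\sigma_r}{D}w_r$ be a $D$-chain in $\cW$.
Let $k_j$ be the position of $(j,w_j)$ in the enumeration, so that $k_0>k_1>\dots>k_r$, and write $f_j:=f_{j,w_j}$.
Put $\theta_1:=\pi$, and $\theta_j:=\id$ for $j\geq 2$.
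Since $h^-[F]\subseteq D$, Lemma~\ref{lem:star}(1) and (c) give, for each $j\in[r]$,
\[
f_{j-1}=t_{k_{j-1}}\star w_{j-1}\star h_{j-1}
\ \minor{\id\times\sigma_j\times\theta_j}{F}\
t_{k_{j-1}}\star w_j\star h^-
\ \minor{\rho}{F}\
t_{k_j}\star w_j\star h^-=f_j.
\]
Let $\tau_j$ be the composite of these two maps.
Then $f_0,\dots,f_r$ is an $F$-chain with maps $\tau_1,\dots,\tau_r$.
The map $\tau_j$ acts as $\sigma_j$ on the component of $w_{j-1}$, and as $\theta_j$ on the component of $h_{j-1}$.

By Definition~\ref{def:system}, there are $i<j$ and $\varphi\in\xi_i(f_i)$ such that $\psi:=\varphi^{\tau_{i,j}}$ belongs to $\xi_j(f_j)$.
Let $a$ be the marginal of $\varphi$ at $w_i$.
The marginal of $\psi$ at $w_j$ is $a^{\sigma_{i,j}}$, and so $a^{\sigma_{i,j}}\in\xi'_j(w_j)$.

It remains to check that $a\in\xi'_i(w_i)$.
This is immediate if $i\geq 1$.
If $i=0$, let $b$ be the marginal of $\varphi$ at $h^+$.
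The marginal of $\psi$ at $h^-$ is $b^\pi$, which is not in $Y$ by (b).
As $Z^\pi\subseteq Y$, we get $b\notin Z$, and therefore $a\in\xi'_0(w_0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:clones}}

Suppose that the conclusion fails, that is, $\cC$ satisfies $(\ast)$.
Then every stabiliser $\cC_E$ satisfies $(\ast)$ as well, because $(\cC_E)_D=\cC_{E\cup D}$ and every $D$-determined map is $(E\cup D)$-determined.

By assumption, $\cC=\cC_\emptyset$ has a finitely determined list system.
Among all finitely determined list systems on all stabilisers $\cC_E$, choose one for which the pair $(r,d_0)$ is lexicographically minimal.

We cannot have $r=0$, since a chain of length $0$ has no indices $i<j$.
Nor can we have $d_0=0$.
For in that case, we could extend any $F$-chain $f_1,\dots,f_r$ by $f_0:=f_1$, and the resulting indices $i<j$ would satisfy $i\geq 1$.
So $\xi_1,\dots,\xi_r$ would be a shorter list system.

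Hence $r\geq 1$ and $d_0\geq 1$.
Lemma~\ref{lem:shorten}, applied to $\cC_E$, now gives a finitely determined list system of type $(d_0-1,d_1,\dots,d_r)$ on some $\cC_{E\cup D}$.
This contradicts minimality.\qed

\section{From Stabilisers to \texorpdfstring{$\omega$}{omega}-Categorical Templates}\label{sect:cores}

In a model-complete core, the passage to a stabiliser can be undone by the usual argument for adding constants~\cite{wonderland}.

\begin{lemma}\label{lem:constants}
Let $\sB$ be a model-complete core, let $D\subseteq B$ be finite, and let $\cM$ be a minion.
If $\Pol(\sB)_D$ has a $D$-determined minion homomorphism $\zeta$ to $\cM$, then so does $\Pol(\sB)$.
\end{lemma}

\begin{proof}
For $f\in\Pol(\sB)$, the map $\hat f\colon x\mapsto f(x,\dots,x)$ is an endomorphism of $\sB$.
Choose an automorphism $\alpha_f$ that agrees with $\hat f$ on $D$, in such a way that the choice depends only on $\hat f|_D$.
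Then $\alpha_f^{-1}\circ f\in\Pol(\sB)_D$, and we put $\zeta'(f):=\zeta(\alpha_f^{-1}\circ f)$.
The map $\zeta'$ is $D$-determined.
Taking a minor of $f$ does not change $\hat f$, so $\alpha_{f^\pi}=\alpha_f$ and $\zeta'(f^\pi)=\zeta'(f)^\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-2}]
Items (1) and (2) are equivalent by Lemma~\ref{lem:pp}, and (2) implies (3) with $d=r=1$.

Assume (3), and put $\cM:=\Pol(\sS,\sT)$.
By Theorem~\ref{thm:cores}, there is a model-complete core $\sB$ with homomorphisms $\alpha\colon\sB\to\sA$ and $\beta\colon\sA\to\sB$.
The map $\eta\colon\Pol(\sB)\to\Pol(\sA)$ given by
\[
\eta(f)(x_1,\dots,x_n):=\alpha\big(f(\beta(x_1),\dots,\beta(x_n))\big)
\]
is a minion homomorphism, and $f=_{\beta(F)}g$ implies $\eta(f)=_F\eta(g)$ for every finite $F\subseteq A$.
Composing $\eta$ with the map from (3), we obtain a finitely determined $(d,r)$-minion homomorphism from $\Pol(\sB)$ to $\cM$.

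By Theorem~\ref{thm:clones} and Lemma~\ref{lem:constants}, $\Pol(\sB)$ has a finitely determined minion homomorphism to $\cM$.
Composing it with the map $\Pol(\sA)\to\Pol(\sB)$ defined like $\eta$, with $\alpha$ and $\beta$ exchanged, gives (2).
\end{proof}

\section{Ol\v s\'ak Identities Modulo an Expansion}\label{sect:olsak}

\subsection{Lists from Kneser graphs}

To apply Theorem~\ref{thm:main-2} to hypergraph colouring, we need lists for $\Pol(\sH_2,\sH_k)$.
Their existence is known: it is the combinatorial core of~\cite{DRS}, as recast in~\cite{BBKO,BartoKozik,Wrochna}.
We give a proof along those lines to keep the article self-contained.
It uses the following theorem.

\begin{theorem}[Lov\'asz~\cite{Lovasz}]\label{thm:kneser}
Let $n\geq 2q\geq 2$. If the $q$-element subsets of an $n$-element set are coloured with fewer than $n-2q+2$ colours, then two disjoint subsets have the same colour.
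\end{theorem}

\begin{lemma}\label{lem:kneser}
Let $\cN$ be a minion on finite sets that contains no Ol\v s\'ak function.
Then $\cN$ has a $(d,r)$-minion homomorphism to $\Projs$ for some $d,r\geq 1$.
\end{lemma}

\begin{proof}
Let $K:=\cN^{(2)}$, let $k:=|K|$, and let $N:=k^{k+1}$.
For $f\in\cN^{(n)}$ and $X\subseteq[n]$, let $\kappa_f(X)\in K$ be the minor of $f$ under the map that sends $X$ to $2$ and its complement to $1$.
Note that $\kappa_{f^\pi}(X)=\kappa_f(\pi^{-1}(X))$.

Suppose that every element of $[n]$ lies in exactly one or exactly two of the sets $X_1,X_2,X_3$.
Then $\kappa_f$ is not constant on these three sets.
Indeed, the six possible membership patterns correspond to the six argument positions in the Ol\v s\'ak identities.
If $\kappa_f$ were constant on the three sets, the minor of $f$ that sends each element to its pattern would be an Ol\v s\'ak function.

Define $b_0:=0$ and $b_{j+1}:=(k+1)b_j+N$.
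For $C\subseteq K$, call $P\subseteq[n]$ a \emph{$C$-avoider} of $f$ if $|P|\leq b_{|C|}$ and $\kappa_f(X)\notin C$ for all $X\supseteq P$.
If $P$ is a $C$-avoider of $f$, then $\pi(P)$ is a $C$-avoider of $f^\pi$.
The empty set is an $\emptyset$-avoider, so we can fix for each $f$ a set $C(f)\subseteq K$ of maximum size such that $f$ has a $C(f)$-avoider.

\emph{Claim. There is no sequence $P_0,\dots,P_k$ of pairwise disjoint $C(f)$-avoiders of $f$.}

Suppose that there is one, and let $R:=[n]\setminus(P_0\cup\dots\cup P_k)$.
Colour each $U\subseteq R$ by the tuple $(\kappa_f(P_0\cup U),\dots,\kappa_f(P_k\cup U))$.
This uses at most $N$ colours.
There are disjoint $U,U'\subseteq R$ of the same colour with $|R\setminus(U\cup U')|\leq N$.
To see this, take $U=U'=\emptyset$ if $|R|\leq N$, and otherwise apply Theorem~\ref{thm:kneser} with $q:=\lfloor(|R|-N+1)/2\rfloor$.
By the pigeonhole principle, there are $i\neq j$ such that
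\[
c:=\kappa_f(P_i\cup U)=\kappa_f(P_j\cup U)=\kappa_f(P_j\cup U').
\]
Since $P_i$ is a $C(f)$-avoider, $c\notin C(f)$.
Put $P:=[n]\setminus(U\cup U')$, so that $|P|\leq b_{|C(f)|+1}$, and let $X\supseteq P$.
Then $\kappa_f(X)\notin C(f)$, because $X\supseteq P_0$.
The sets $P_i\cup U$, $P_j\cup U'$, and $X$ cover $[n]$, and the first two are disjoint, so also $\kappa_f(X)\neq c$.
Thus $P$ is a $(C(f)\cup\{c\})$-avoider, contrary to the choice of $C(f)$. This proves the claim.

In particular, every $C(f)$-avoider of $f$ is non-empty, as the empty set could be repeated $k+1$ times.
Let $L(f)$ be the union of a maximal family of pairwise disjoint $C(f)$-avoiders of $f$.
Then $|L(f)|\leq kb_k$.
Moreover, $L(f)$ contains one $C(f)$-avoider and meets all of them.

In a chain of length $2^k$, there are $i<j$ with $C(f_i)=C(f_j)$.
If $P\subseteq L(f_i)$ is a $C(f_i)$-avoider of $f_i$, then $\pi_{i,j}(P)$ is a $C(f_j)$-avoider of $f_j$, and so it meets $L(f_j)$.
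Assigning to $f$ the projections onto the coordinates in $L(f)$ is therefore a $(kb_k,2^k)$-minion homomorphism.
\end{proof}

\subsection{Proof of the conjecture}

\begin{corollary}\label{cor:transfer}
Suppose that an $\omega$-categorical structure $\sA$ pp-constructs a finite promise template $(\sS,\sT)$, and that $\Pol(\sS,\sT)$ has a $(d,r)$-minion homomorphism to $\Projs$.
Then $\sA$ pp-constructs every finite structure.
\end{corollary}

\begin{proof}
Let $\sB$ be a finite structure.
We compose the finitely determined minion homomorphism $\Pol(\sA)\to\Pol(\sS,\sT)$ from Lemma~\ref{lem:pp}, the given map to $\Projs$, and the minion homomorphism $\Projs\to\Pol(\sB)$ that sends each projection to the corresponding projection on $B$.
The result is a finitely determined $(d,r)$-minion homomorphism from $\Pol(\sA)$ to $\Pol(\sB)$.
By Theorem~\ref{thm:main-2}, $\sA$ pp-constructs $\sB$.
\end{proof}

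\begin{proof}[Proof of Theorem~\ref{thm:main-1}]
With $x=1$ and $y=2$, the six argument positions in the Ol\v s\'ak identities carry the six non-constant triples over $\{1,2\}$.
A $6$-ary member of $\Pol(\sH_2,\sH_k)$ maps them to a non-constant triple, so it is not an Ol\v s\'ak function.
The theorem follows from Lemma~\ref{lem:kneser} and Corollary~\ref{cor:transfer}.
\end{proof}

The following example, from~\cite{BBKO}, shows that closure under composition is essential in Theorem~\ref{thm:main-2}.

\begin{example}\label{ex:minion}
Define $g\colon[2]^4\to[4]$ by $g(x_1,x_2,x_3,x_4):=a$ if at least three arguments equal $a$, and by $g(x_1,x_2,x_3,x_4):=x_1+2$ otherwise.
Then $g\in\Pol(\sH_2,\sH_4)$, and
\[
g(y,x,x,x)=g(x,y,x,x)=g(x,x,y,x)=g(x,x,x,y).
\]
No projection satisfies these identities.
Thus $\Pol(\sH_2,\sH_4)$ has no minion homomorphism to $\Projs$, although it has a $(d,r)$-minion homomorphism to $\Projs$ by Lemma~\ref{lem:kneser}.
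\end{example}

\subsection{Proof of Theorem~\ref{thm:identities}}

Suppose first that (1) holds.
Then there is a pp-power $\sC$ of $\sA$, on some $A^m$, with $\sH_2\to\sC\to\sH_2$.
Let $\ta,\tb$ be the images in $\sC$ of the two elements of $\sH_2$.
Since polymorphisms of $\sA$ preserve the relation of $\sC$, the Ol\v s\'ak tuples at $(\ta,\tb)$ of any $6$-ary polymorphism form a triple in that relation.
No homomorphism $\sC\to\sH_2$ is constant on such a triple, so (2) fails.

Conversely, suppose that (2) fails for a colouring $\chi\colon A^m\to[k]$ and tuples $\ta,\tb$.
Let $R$ be the set of all triples formed by the Ol\v s\'ak tuples at $(\ta,\tb)$ of $6$-ary polymorphisms of $\sA$.
This relation is preserved by $\Pol(\sA)$, so $(A^m;R)$ is a pp-power of $\sA$ by Theorem~\ref{thm:invpol}.
The six projections show that $1\mapsto\ta$, $2\mapsto\tb$ is a homomorphism $\sH_2\to(A^m;R)$.
By assumption, $k\geq 2$ and $\chi$ is a homomorphism $(A^m;R)\to\sH_k$.
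Hence (1) holds by Theorem~\ref{thm:main-1}.

Next, assume (2), and let $\gG\leq\Aut(\sA)$ be oligomorphic.
Write $A$ as the union of non-empty finite sets $F_1\subseteq F_2\subseteq\cdots$.
Let $\ta_n,\tb_n$ be tuples whose pairs of corresponding entries enumerate $F_n^2$.
Call a $6$-ary polymorphism \emph{$n$-good} if its Ol\v s\'ak tuples at $(\ta_n,\tb_n)$ lie in one orbit of $\gG$.
Applying (2) to the colouring by orbits, we find an $n$-good polymorphism for every $n$.

An $(n+1)$-good polymorphism is $n$-good.
Moreover, whether $o$ is $n$-good depends only on the orbit of the finite tuple $o|_{F_n^6}$ under $\gG$, and there are finitely many such orbits.
By K\H onig's lemma, there are $n$-good polymorphisms $o_n$ such that $o_{n+1}|_{F_n^6}$ and $o_n|_{F_n^6}$ lie in the same orbit for all $n$.
After composing $o_2,o_3,\dots$ successively with elements of $\gG$, we may assume that $o_{n+1}=_{F_n}o_n$.
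The pointwise limit $o$ is a polymorphism that is $n$-good for all $n$.
Any pair $(\ta,\tb)$ of tuples of equal length arises from some $(\ta_n,\tb_n)$ by selecting and repeating coordinates.
Hence $o$ satisfies the Ol\v s\'ak identities modulo $\gG$.

Finally, suppose that $\gG$ is extremely amenable and that some polymorphism $o$ satisfies the Ol\v s\'ak identities modulo $\gG$.
Assume for a contradiction that (1) holds, and take $\sC,\ta,\tb$ as in the first paragraph.
The homomorphisms $\sC\to\sH_2$ form a non-empty closed subset of $[2]^{A^m}$, on which $\gG$ acts continuously.
A fixed point of this action is constant on the orbits of $\gG$, and therefore on the Ol\v s\'ak tuples of $o$ at $(\ta,\tb)$.
This contradicts the first paragraph, so (2) holds.\qed

\section{Graphs of Small Chromatic Number}\label{sect:graphs}

We write $\sK_n$ for the complete graph on $n$ vertices.

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
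In case (1), $\sG$ contains an odd cycle $\sS$, so it pp-constructs $(\sS,\sK_3)$.
Krokhin, Opr\v sal, Wrochna, and \v Zivn\'y~\cite{KOWZ} proved that, for some $N$, there is a minion homomorphism from $\Pol(\sS,\sK_3)$ to the minion of all functions $c_1x_1+\dots+c_nx_n$ on $\mathbb Z$ with integer coefficients such that $\sum_i|c_i|\leq N$ and $\sum_ic_i$ is odd.
The support $\{i\mid c_i\neq 0\}$ of such a function is non-empty and has size at most $N$.
The support of a minor is contained in the image of the support.
Taking supports therefore gives an $(N,1)$-minion homomorphism from $\Pol(\sS,\sK_3)$ to $\Projs$.

In case (2), $\sG$ pp-constructs $(\sK_n,\sK_{2n-1})$.
Barto, Bul\'in, Krokhin, and Opr\v sal~\cite{BBKO} proved that $\Pol(\sK_n,\sK_{2n-1})$ contains no Ol\v s\'ak function for $n\geq 3$.
By Lemma~\ref{lem:kneser}, it has a $(d,r)$-minion homomorphism to $\Projs$.

In both cases, Corollary~\ref{cor:transfer} completes the proof.
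\end{proof}

\begin{thebibliography}{99}

\bibitem{BBN}
D.~Banakh, A.~Barsukov, and T.-V.~Nakajima.
Towards infinite PCSP: a dichotomy for monochromatic cliques.
In \emph{Proceedings of LICS}, 2026. arXiv:2605.09815.

\bibitem{GoldenPath}
A.~Barsukov, M.~Pinsker, and J.~Rydval.
The golden path to Guarded Monotone Strict NP.
arXiv:2310.01254.

\bibitem{BBKMP}
L.~Barto, B.~Bodor, M.~Kozik, A.~Mottet, and M.~Pinsker.
Symmetries of graphs and structures that fail to interpret a finite thing.
In \emph{Proceedings of LICS}, 2023.

\bibitem{BBKO}
L.~Barto, J.~Bul\'in, A.~Krokhin, and J.~Opr\v sal.
Algebraic approach to promise constraint satisfaction.
\emph{Journal of the ACM}, 68(4), 2021.

\bibitem{BKOPP}
L.~Barto, M.~Kompatscher, M.~Ol\v s\'ak, T.~V.~Pham, and M.~Pinsker.
Equations in oligomorphic clones and the constraint satisfaction problem for $\omega$-categorical structures.
\emph{Journal of Mathematical Logic}, 19(2), 2019.

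\bibitem{BartoKozik}
L.~Barto and M.~Kozik.
Combinatorial gap theorem and reductions between promise CSPs.
In \emph{Proceedings of SODA}, 2022.

\bibitem{wonderland}
L.~Barto, J.~Opr\v sal, and M.~Pinsker.
The wonderland of reflections.
\emph{Israel Journal of Mathematics}, 223(1), 2018.

\bibitem{BartoPinsker}
L.~Barto and M.~Pinsker.
Topology is irrelevant (in a dichotomy conjecture for infinite domain constraint satisfaction problems).
\emph{SIAM Journal on Computing}, 49(2), 2020.

\bibitem{cores}
M.~Bodirsky.
Cores of countably categorical structures.
\emph{Logical Methods in Computer Science}, 3(1), 2007.

\bibitem{BMOOPW}
M.~Bodirsky, A.~Mottet, M.~Ol\v s\'ak, J.~Opr\v sal, M.~Pinsker, and R.~Willard.
$\omega$-categorical structures avoiding height 1 identities.
\emph{Transactions of the American Mathematical Society}, 374(1), 2021.

\bibitem{BodirskyNesetril}
M.~Bodirsky and J.~Ne\v set\v ril.
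Constraint satisfaction with countable homogeneous templates.
\emph{Journal of Logic and Computation}, 16(3), 2006.

\bibitem{BPP}
M.~Bodirsky, M.~Pinsker, and A.~Pongr\'acz.
Projective clone homomorphisms.
\emph{Journal of Symbolic Logic}, 86(1), 2021.

\bibitem{BWZ}
A.~Brandts, M.~Wrochna, and S.~\v Zivn\'y.
The complexity of promise SAT on non-Boolean domains.
\emph{ACM Transactions on Computation Theory}, 13(4), 2021.

\bibitem{BKNP}
J.~Brunar, M.~Kozik, T.~Nagy, and M.~Pinsker.
The sorrows of a smooth digraph: the first hardness criterion for infinite directed graph-colouring problems.
arXiv:2501.17060, 2025.

\bibitem{Bulatov}
A.~A.~Bulatov.
A dichotomy theorem for nonuniform CSPs.
In \emph{Proceedings of FOCS}, 2017.

\bibitem{DRS}
I.~Dinur, O.~Regev, and C.~Smyth.
The hardness of 3-uniform hypergraph coloring.
\emph{Combinatorica}, 25(5), 2005.

\bibitem{GuzmanPro}
S.~Guzm\'an-Pro.
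GMSNP and finite structures.
Preprint, 2024.

\bibitem{KPT}
A.~S.~Kechris, V.~G.~Pestov, and S.~Todor\v cevi\'c.
Fra\"iss\'e limits, Ramsey theory, and topological dynamics of automorphism groups.
\emph{Geometric and Functional Analysis}, 15(1), 2005.

\bibitem{KOWZ}
A.~Krokhin, J.~Opr\v sal, M.~Wrochna, and S.~\v Zivn\'y.
Topology and adjunction in promise constraint satisfaction.
\emph{SIAM Journal on Computing}, 52(1), 2023.

\bibitem{Lovasz}
L.~Lov\'asz.
Kneser's conjecture, chromatic number, and homotopy.
\emph{Journal of Combinatorial Theory, Series A}, 25(3), 1978.

\bibitem{Mottet}
A.~Mottet.
Algebraic and algorithmic synergies between promise and infinite-domain CSPs.
arXiv:2501.13740, 2025.

\bibitem{MNP}
A.~Mottet, T.~Nagy, and M.~Pinsker.
An order out of nowhere: a new algorithm for infinite-domain CSPs.
In \emph{Proceedings of ICALP}, pages 148:1--148:18, 2024.

\bibitem{Olsak}
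M.~Ol\v s\'ak.
The weakest nontrivial idempotent equations.
\emph{Bulletin of the London Mathematical Society}, 49(6), 2017.

\bibitem{Taylor}
W.~Taylor.
Varieties obeying homotopy laws.
\emph{Canadian Journal of Mathematics}, 29(3), 1977.

\bibitem{Wrochna}
M.~Wrochna.
A note on hardness of promise hypergraph colouring.
Preprint, 2022.

\bibitem{Zhuk}
D.~Zhuk.
A proof of the CSP dichotomy conjecture.
\emph{Journal of the ACM}, 67(5), 2020.

\end{thebibliography}

\end{document}
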